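\documentclass{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PMod}{\mathrm{PMod}}

\title{Spin structures and the complex of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spin structure on a surface, or a class in its mod $2$ cohomology, divides the simple closed curves into odd and even ones.
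We show that if some puncture is odd, then the odd curves span a Cohen--Macaulay subcomplex of the complex of curves.
On a closed spin surface of genus $g$ this subcomplex is $(g-2)$-connected and no more.
It follows that the symmetric separating curves on a hyperelliptic surface span a wedge of $(g-2)$-spheres, and that the Eulerian locus in the moduli space of pointed tropical curves has reduced rational homology only in its top degree.
\end{abstract}

\maketitle

The disjoint systems of curves on an oriented surface $S$ form a simplicial complex $\CC(S)$.
If $S$ has genus $g\geq 1$ and $m\geq 1$ punctures, then this complex has dimension $3g-4+m$, and a classical theorem of Harer \cite{Har86} gives its homotopy type as
\[
	\CC(S) \simeq \bigvee S^{2g-3+m}.
\]
This paper addresses the corresponding problem for a surface with a spin structure.

It costs nothing to treat two kinds of structure at once.
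By a \emph{parity} on $S$ we mean a function $q : H_1(S;\FF)\to \FF$ which is either
\begin{itemize}
	\item \emph{quadratic}, so that $q(u+v) = q(u)+q(v)+u\cdot v$, or
	\item \emph{linear}, so that $q(u+v) = q(u)+q(v)$.
\end{itemize}
Quadratic parities are the same as spin structures \cite{Joh}, and linear parities are the same as double covers.
A curve or a puncture is \emph{odd} if $q$ takes the value $1$ on it, and \emph{even} otherwise.
The odd curves span a full subcomplex $\OO(S)$ of $\CC(S)$.
On a closed spin surface its vertices are the \emph{admissible} curves, that is, the nonseparating curves whose Dehn twists preserve the spin structure.

Complexes of admissible curves are a basic tool in the study of spin mapping class groups, but their homotopy types, and even their exact connectivities, appear not to have been determined.
Our first result, restated below as Theorem~\ref{thm CM}, gives the homotopy type when there is an odd puncture.
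In contrast with $\CC(S)$, the complex is as highly connected as its dimension allows.

\begin{thmx}\label{thm A}
Let $S$ be a surface of genus $g$ with a parity, having $b$ odd punctures and $n$ even punctures.
If $b>0$, then $\OO(S)$ is Cohen--Macaulay of dimension $2g-3+\frac b2+n$.
It is homotopy equivalent to a nontrivial wedge of spheres of this dimension.
\end{thmx}

The planar case is already of interest.
It shows that the symmetric separating curves on a hyperelliptic surface of genus $g$ span a wedge of $(g-2)$-spheres (Corollary~\ref{cor hyperelliptic}).
These are the curves whose twists generate the hyperelliptic Torelli group \cite{BMP}.

The odd punctures are not a technical convenience.
On a closed spin surface $\OO(S)$ has dimension $2g-3$ and all of its links are Cohen--Macaulay, yet it has homology in roughly half that degree.
The following combines Theorem~\ref{thm closed} and Corollary~\ref{cor cut}.

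\begin{thmx}\label{thm B}
Let $S$ be a spin surface of genus $g\geq 1$.
If $S$ has no odd punctures, then $\OO(S)$ is $(g-2)$-connected and $\widetilde H_{g-1}(\OO(S);\ZZ)\neq 0$.
Whatever the punctures, the systems of odd curves with connected complement form a Cohen--Macaulay complex of dimension $g-1$.
\end{thmx}

Passing from a system of curves to its dual graph turns Theorem~\ref{thm A} into a statement about graph homology.
Let $\Delta_{g,b}$ be the moduli space of stable tropical curves of genus $g$ and volume one with $b$ legs.
Let $\Delta_{g,b}^{\ev}$ be the subspace on which every vertex has even valence.

\begin{thmx}\label{thm C}
If $b>0$ is even and $2g-2+b>0$, then $\widetilde H_k(\Delta^{\ev}_{g,b};\QQ) = 0$ unless $k = 2g-3+\frac b2$.
\end{thmx}

This is Theorem~\ref{thm eulerian}.
In the language of Getzler and Kapranov \cite{GK}, it concerns the modular operad which is $\QQ$ in every even arity and zero in every odd arity.
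The Feynman transform of this operad has cohomology in a single degree, for each genus and each positive arity.

\subsection*{Related work}
Harer \cite{Har90} used complexes of curves and arcs adapted to a spin structure to prove homological stability.
Connectedness of graphs of admissible curves was proved by Salter \cite{Sal}, for $r$-spin structures in large genus, and by Hamenst\"adt \cite{Ham}, as a step towards generators for spin mapping class groups.
Bianchi \cite{Bia} has shown that a spin version of the cut system complex is simply connected.
We know of no published conjecture predicting Theorem~\ref{thm A} or Theorem~\ref{thm B}.
Nearby results include Looijenga's connectivity theorem for complexes of separating curves \cite{Loo}, and Boggi's theorem that the hyperelliptic nonseparating curve complex is spherical \cite{Bog}.
The genus zero case of Theorem~\ref{thm C} is due to Hanlon \cite{Han}.

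Several of our tools are standard.
We compare complexes by attaching cones, in the manner of Hatcher and Vogtmann \cite{HV} and of \cite{Loo}, and we forget punctures as in \cite{Har86,Loo}.
Theorem~\ref{thm C} is deduced by the weight argument of Chan, Galatius and Payne \cite{CGP}.
The main new point is the filtration of \S\ref{subsection frontier}.
It records only those even curves which can be reached from an odd puncture, and leaves everything behind them to Harer's theorem.

\subsection*{Further directions}
When there are no odd punctures we find the first nonvanishing reduced homology group of a spin surface's $\OO(S)$, but not the higher ones.
We make no claim about $\Delta^{\ev}_{g,0}$.
One may also ask about the curves of winding number zero for an $r$-spin structure with $r>2$.
Our method does not apply there, since a puncture of nonzero winding number usually cannot be filled in.

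\subsection*{Outline}
Section~\ref{section background} collects the facts about $\CC(S)$ that we use.
Section~\ref{section parities} describes how $\OO(S)$ behaves under cutting and puncturing.
Theorems~\ref{thm A}, \ref{thm B} and~\ref{thm C} are proved in Sections~\ref{section CM}, \ref{section closed} and~\ref{section eulerian}, respectively.

\subsection*{Notation}
For a simplicial complex $K$, we write $\ell(K)\geq h$ to mean that $K$ is $(h-2)$-connected.
Thus $\ell(K)\geq 0$ always holds, $\ell(K)\geq 1$ says that $K$ is nonempty, and joins satisfy $\ell(K*K')\geq \ell(K)+\ell(K')$.
The number of vertices of a simplex $\sigma$ is $|\sigma|$, and the empty complex is the sphere of dimension $-1$.
We call $K$ \emph{Cohen--Macaulay of dimension $N-1$} if its maximal simplices have $N$ vertices and the link of every simplex $\sigma$, including the empty one, satisfies $\ell\geq N-|\sigma|$.

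\section{Background on the complex of curves}\label{section background}

Nothing in this section is new.

\begin{definition}[Surfaces and multicurves]
A \emph{surface} $S$ is the complement of a finite set of punctures in a closed, connected, oriented surface $\overline S$, and is required to have $\chi(S)<0$.
A \emph{curve} is the isotopy class of a simple closed curve in $S$ which does not bound a disk with at most one puncture.
A \emph{multicurve} is a set of curves with pairwise disjoint representatives.
The nonempty multicurves are the simplices of $\CC(S)$.
\end{definition}

The \emph{pieces} of a multicurve $\sigma$ are the components $S_1,\dots,S_v$ of $S\setminus\sigma$.
These are again surfaces, with a new puncture for each side of each curve of $\sigma$.
The link of $\sigma$ in $\CC(S)$ is $\CC(S_1)*\dots*\CC(S_v)$.
Writing $g$ and $g_i$ for the genera, we have
\begin{equation}\label{eq genus}
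	\chi(S) = \sum_i\chi(S_i) \qquad\text{and}\qquad g = \sum_i g_i+|\sigma|-v+1.
\end{equation}

\begin{theorem}[Harer \cite{Har86}]\label{thm harer}
If $S$ has positive genus, then $\ell(\CC(S))\geq -\chi(S)$.
If $S$ has genus zero, then $\ell(\CC(S))\geq-\chi(S)-1$.
\end{theorem}

Suppose that $S$ has at least one puncture, and let $S^x$ be obtained from $S$ by removing a further point $x$.
A curve in $S^x$ remains a curve in $S$ unless it bounds a disk containing just $x$ and one other puncture.
The curves which do remain curves span a full subcomplex $\widehat\CC(S^x)$, and forgetting $x$ gives a simplicial map $f:\widehat\CC(S^x)\to\CC(S)$.

\begin{proposition}\label{prop forget}
For every subcomplex $K\subseteq\CC(S)$, the map $f^{-1}(K)\to K$ is a homotopy equivalence.
\end{proposition}

This is the standard flow argument; see \cite[Lemma 2.3]{Loo}, or \cite[\S7]{KLS}, where the fibers of $f$ are shown to be trees.
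One chooses an arc from $x$ to another puncture, and pushes the intersection point nearest to $x$ across $x$ until the multicurve misses the arc.
The multicurves missing the arc give a section of $f$.
Each push preserves isotopy classes in $S$, so the deformation stays inside $f^{-1}(K)$.

All of our comparisons between complexes will have the following form.

\begin{definition}[Layerings]\label{def layering}
Let $Y$ be a subcomplex of a simplicial complex $X$.
A \emph{layering} of $(X,Y)$ assigns to each simplex $\sigma\notin Y$ a nonempty face $\tau(\sigma)$, called its \emph{label}, and to each label a \emph{height} in a finite totally ordered set.
We require two conditions.
\begin{enumerate}
	\item For each label $\tau$ there is a subcomplex $G_\tau$ of its link such that the simplices with label $\tau$ are exactly the $\tau\cup\rho$, where $\rho$ is empty or a simplex of $G_\tau$.
	\item A face of $\sigma$ which does not contain $\tau(\sigma)$ either lies in $Y$ or has a label of smaller height than $\tau(\sigma)$.
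\end{enumerate}
We write $X_{<\tau}$ for the subcomplex consisting of $Y$ and the simplices whose labels have smaller height than $\tau$.
\end{definition}

\begin{lemma}\label{lemma layering}
Suppose that $(X,Y)$ has a layering.
\begin{enumerate}
	\item If $\ell(X)\geq h$, and $\ell(G_\tau)+|\tau|\geq h+1$ for every label $\tau$, then $\ell(Y)\geq h$.
	\item If each inclusion $\partial\tau*G_\tau\to X_{<\tau}$ extends over the cone on $\partial\tau*G_\tau$, then $Y$ is a retract of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $X$ from $Y$ one height at a time.
At each stage we attach the complexes $\tau*G_\tau$ along $\partial\tau*G_\tau$, and those of equal height meet only in the previous stage.
Topologically, $\tau*G_\tau$ is the cone on $\partial\tau*G_\tau$, which proves the second statement.
For the first, $\ell(\partial\tau*G_\tau)\geq|\tau|-1+\ell(G_\tau)\geq h$.
Hence each stage is $(h-1)$-connected relative to the previous one, and so is the pair $(X,Y)$.
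As $X$ is $(h-2)$-connected, so is $Y$.
\end{proof}

\section{Parities}\label{section parities}

Throughout this section $S$ is a surface with a parity $q$, which may be quadratic or linear.

\subsection{Cutting along a multicurve}
The classes of loops around punctures lie in the radical of the intersection form, where $q$ is additive.
They sum to zero, so the number $b$ of odd punctures is even.
If $S$ has genus $g$ and $n$ even punctures, we put
\[
	N(S) = -\chi(S)-\tfrac b2 = 2g-2+\tfrac b2+n.
\]
Since $\chi(S)<0$, this is nonnegative whenever $b>0$.

Each piece of a multicurve inherits a parity of the same kind by restriction.
A new puncture has the parity of the curve from which it arose.
Thus \eqref{eq genus} gives
\begin{equation}\label{eq N additive}
	\sum_i N(S_i) = N(S)-\#\{\text{odd curves of }\sigma\}.
\end{equation}
If every curve of $\sigma$ is odd, then its link in $\OO(S)$ is the join of the $\OO(S_i)$.
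For a general $\sigma$ we write $\sigma^{\ev}$ for the set of its even curves.

\begin{example}\label{example planar}
On a surface of genus zero the two kinds of parity coincide, and are determined by their values on the punctures.
A curve is odd exactly when it encloses an odd number of odd punctures.
\end{example}

\subsection{Adding an even puncture}
The kernel of $H_1(S^x;\FF)\to H_1(S;\FF)$ is generated by the loop around $x$.
Hence a parity on $S^x$ for which $x$ is even is the same thing as a parity on $S$.

\begin{lemma}\label{lemma puncture}
Suppose that $S$ has at least one puncture, and that the additional puncture $x$ of $S^x$ is even.
\begin{enumerate}
	\item If $S$ has an odd puncture, then $\ell(\OO(S^x))\geq\ell(\OO(S))+1$.
	\item If it has none, then forgetting $x$ is a homotopy equivalence $\OO(S^x)\to\OO(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Forgetting $x$ preserves the parity of a curve.
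So the vertices of $\OO(S^x)$ are those of $f^{-1}(\OO(S))$, together with the set $A$ of curves which bound a disk containing just $x$ and one odd puncture.
The set $A$ is nonempty exactly when $S$ has an odd puncture.
Proposition~\ref{prop forget} therefore gives the second statement.

Distinct elements of $A$ intersect, since the corresponding disks both contain $x$.
The link of $a\in A$ in $\OO(S^x)$ consists of the odd multicurves outside the disk bounded by $a$.
It lies in $f^{-1}(\OO(S))$, and $f$ maps it isomorphically onto $\OO(S)$.
By Proposition~\ref{prop forget}, its inclusion into $f^{-1}(\OO(S))$ is a homotopy equivalence.
Attaching one cone for each $a\in A$, we obtain $\OO(S^x)\simeq\OO(S)*A$.
\end{proof}

The difference between these two cases accounts for the difference between Theorem~\ref{thm A} and Theorem~\ref{thm B}.

\section{The Cohen--Macaulay theorem}\label{section CM}

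\begin{theorem}\label{thm CM}
Let $S$ be a surface with a parity and at least one odd puncture.
Then $\OO(S)$ is Cohen--Macaulay of dimension $N(S)-1$, and it is not contractible.
\end{theorem}

The proof comes after some preparation.
It would be natural to compare $\OO(S)$ with $\CC(S)$ by labeling each multicurve with all of its even curves.
This fails, because a piece with no odd punctures has too small a complex of odd curves.
We use a smaller label instead.

\subsection{The frontier of a multicurve}\label{subsection frontier}
In this subsection $S$ has at least one puncture, and all of its punctures are odd.

\begin{definition}[Frontiers]
A piece of a multicurve is \emph{anchored} if it contains a puncture of $S$.
A \emph{frontier} is a nonempty multicurve $\tau$ of even curves, each of which has an anchored piece of $\tau$ on at least one side.
We denote the anchored pieces of a frontier by $S_i$ and its remaining pieces by $D_j$.
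\end{definition}

\begin{lemma}\label{lemma frontier layering}
The pair $(\CC(S),\OO(S))$ has a layering whose labels are the frontiers, with
\[
	G_\tau = \Big(\mathop{\ast}_i\OO(S_i)\Big)*\Big(\mathop{\ast}_j\CC(D_j)\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be a multicurve with $\sigma^{\ev}\neq\varnothing$.
Define $\tau(\sigma)$ to be the set of curves of $\sigma^{\ev}$ which border an anchored piece of $\sigma^{\ev}$.
This set is nonempty because $S$ is connected and has a puncture.
The anchored pieces of $\tau(\sigma)$ are those of $\sigma^{\ev}$, so $\tau(\sigma)$ is a frontier.
Given a frontier $\tau$, we have $\tau(\sigma)=\tau$ exactly when $\sigma$ contains $\tau$ and has no even curve inside an anchored piece of $\tau$.
This is the first condition of Definition~\ref{def layering}.

Let $u(\sigma)$ be the sum of $-\chi$ over the unanchored pieces of $\sigma^{\ev}$.
It equals $\sum_j-\chi(D_j)$, so it depends only on $\tau(\sigma)$.
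Take the height to be the pair $(u(\sigma),|\tau(\sigma)|)$, ordered lexicographically.

Suppose that $\sigma'\subset\sigma$ omits a curve of $\tau(\sigma)$ and does not lie in $\OO(S)$.
Each piece of $\sigma'^{\ev}$ is a union of pieces of $\sigma^{\ev}$, and an anchored piece of $\sigma^{\ev}$ lies in an anchored piece of $\sigma'^{\ev}$.
Hence $u(\sigma')\leq u(\sigma)$.
Every piece has negative Euler characteristic, so equality holds only if no unanchored piece of $\sigma^{\ev}$ lies in an anchored piece of $\sigma'^{\ev}$.
In that case every curve of $\tau(\sigma')$ borders an anchored piece of $\sigma^{\ev}$, and $\tau(\sigma')$ is a proper subset of $\tau(\sigma)$.
The height drops in either case.
\end{proof}

\begin{lemma}\label{lemma frontier count}
Let $\tau$ be a frontier, and let $p$ be the number of pieces $D_j$ of genus zero.
\begin{enumerate}
	\item We have $|\tau|\geq p+1$.
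	\item If $S_i$ has genus $g_i$ and $b_i$ odd punctures, then $b_i>0$ and $2g_i+b_i<2g+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every puncture of $D_j$ is a side of a curve of $\tau$, and the other side of that curve is anchored.
So different punctures of the $D_j$ come from different curves of $\tau$.
A piece of genus zero has at least three punctures, which gives $|\tau|\geq 3p$.
Together with $|\tau|\geq1$, this proves the first statement.

For the second, we have $g_i\leq g$ and $0<b_i\leq b$, so we need only consider the case $b_i=b$.
Then $S_i$ is the only anchored piece.
Let $k$ be the number of curves of $\tau$ with $S_i$ on both sides, and let $D_j$ have genus $h_j$ and $m_j$ punctures.
By \eqref{eq genus},
\[
	g = g_i+k+\sum_j(h_j+m_j-1).
\]
Each summand $h_j+m_j-1$ is positive, since $m_j\geq1$ and $\chi(D_j)<0$.
As $\tau$ is nonempty, either $k>0$ or the sum has a term.
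Thus $g_i<g$.
\end{proof}

\subsection{Connectivity}
We now allow even punctures again.

\begin{proposition}\label{prop connectivity}
If $S$ has an odd puncture, then $\ell(\OO(S))\geq N(S)$.
\end{proposition}
\begin{proof}
We use induction on $(2g+b,n)$, ordered lexicographically.
There is nothing to prove if $N(S)=0$.

Suppose that $n>0$ and $N(S)>0$.
Then $S$ is not a pair of pants, so filling in an even puncture gives a surface $S'$ with $N(S')=N(S)-1$.
The claim follows from the inductive hypothesis and Lemma~\ref{lemma puncture}.

Suppose that $n=0$.
Since $b\geq2$, Theorem~\ref{thm harer} gives $\ell(\CC(S))\geq-\chi(S)-1\geq N(S)$.
Let $\tau$ be a frontier.
By Lemma~\ref{lemma frontier count}, the inductive hypothesis applies to its anchored pieces, so $\ell(\OO(S_i))\geq N(S_i)$.
The pieces $D_j$ have only even punctures, so $N(D_j)=-\chi(D_j)$.
Theorem~\ref{thm harer} then gives $\ell(\CC(D_j))\geq N(D_j)$, except that we lose one for each of the $p$ pieces of genus zero.
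Adding these estimates and using \eqref{eq N additive} and Lemma~\ref{lemma frontier count}, we find
\[
	\ell(G_\tau)+|\tau| \;\geq\; N(S)-p+|\tau| \;\geq\; N(S)+1.
\]
Now apply Lemma~\ref{lemma layering}(1) to the layering of Lemma~\ref{lemma frontier layering}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm CM}]
Let $\sigma$ be a multicurve of odd curves, possibly empty.
Each of its pieces $S_i$ has an odd puncture, so $N(S_i)\geq0$.
By \eqref{eq N additive} these numbers sum to $N(S)-|\sigma|$, and in particular $|\sigma|\leq N(S)$.
By Proposition~\ref{prop connectivity}, the link of $\sigma$ satisfies $\ell\geq N(S)-|\sigma|$.
It is therefore nonempty when $|\sigma|<N(S)$, so maximal simplices have exactly $N(S)$ vertices.
This proves that $\OO(S)$ is Cohen--Macaulay, and hence homotopy equivalent to a wedge of spheres of dimension $N(S)-1$.

It remains to see that $\OO(S)$ is not contractible.
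Let $\PMod(S)$ be the mapping class group fixing each puncture.
Choose a torsion-free subgroup $\Gamma$ of finite index which preserves $q$, and in which the stabilizer of each multicurve fixes each of its curves.
It acts on $\OO(S)$ with finitely many orbits of simplices.
If $\OO(S)$ were contractible, we would have
\[
	\chi(\Gamma)=\sum_\sigma(-1)^{|\sigma|-1}\chi(\Gamma_\sigma),
\]
where $\sigma$ runs over the orbits of nonempty simplices \cite[IX.7]{Bro}.
Up to finite index, $\Gamma_\sigma$ is an extension of a product of mapping class groups by the twist group $\ZZ^{|\sigma|}$.
Hence $\chi(\Gamma_\sigma)=0$.
But $\chi(\Gamma)\neq0$ by the formula of Harer and Zagier \cite{HZ}.
\end{proof}

Fix a hyperelliptic involution of a closed surface of genus $g\geq2$.
A separating curve is \emph{symmetric} if it has a representative preserved by the involution.

\begin{corollary}\label{cor hyperelliptic}
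The symmetric separating curves span a Cohen--Macaulay complex of dimension $g-2$.
This complex is a nontrivial wedge of $(g-2)$-spheres, up to homotopy, and is simply connected for $g\geq4$.
\end{corollary}
\begin{proof}
Let $S$ be the quotient sphere with its $2g+2$ branch points removed, and declare every puncture odd.
Taking preimages identifies the curves of $S$ which enclose an odd number of punctures with the symmetric separating curves.
This identification respects isotopy and disjointness \cite{BH}; see also \cite{BMP}.
By Example~\ref{example planar} the complex in question is $\OO(S)$, and $N(S)=g-1$.
\end{proof}

\section{Spin surfaces without odd punctures}\label{section closed}

In this section all parities are quadratic.

\begin{theorem}\label{thm closed}
Suppose that $S$ has genus $g\geq1$ and no odd punctures.
Then $\OO(S)$ is $(g-2)$-connected, and $\widetilde H_{g-1}(\OO(S);\ZZ)\neq0$.
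\end{theorem}

We will exhibit $\OO(S)$ as a retract of a larger complex whose connectivity is easy to find.

\begin{definition}[Coconnected subcomplexes]
Let $\CC^0(S)\subseteq\CC(S)$ consist of the multicurves $\sigma$ for which $S\setminus\sigma^{\ev}$ is connected.
Let $\OO^0(S)\subseteq\OO(S)$ consist of the odd multicurves $\sigma$ for which $S\setminus\sigma$ is connected.
\end{definition}

Note that $\OO(S)\subseteq\CC^0(S)$.
The proof of the next lemma follows that of \cite[Proposition 4.8]{HV}.

\begin{lemma}\label{lemma coconnected}
Let $\KK$ stand for either $\CC$ or $\OO$.
Suppose that $\ell(\KK(S))\geq g(S)$ for every spin surface $S$, where $g(S)$ is its genus.
Then $\ell(\KK^0(S))\geq g(S)$ for every spin surface $S$.
\end{lemma}
\begin{proof}
We use induction on $-\chi(S)$.
For a simplex $\sigma$ of $\KK(S)$, put $\sigma^*=\sigma^{\ev}$ if $\KK=\CC$, and $\sigma^*=\sigma$ if $\KK=\OO$.
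If $\sigma\notin\KK^0(S)$, label it by the set $\tau$ of curves of $\sigma^*$ which have different pieces of $\sigma^*$ on their two sides.
Then $\tau$ and $\sigma^*$ have the same number $v\geq2$ of pieces, and we take $v$ as the height.
A face omitting a curve of $\tau$ has smaller height or lies in $\KK^0(S)$.
If $S_1,\dots,S_v$ are the pieces of $\tau$, then the simplices with label $\tau$ are the $\tau\cup\rho$ with $\rho$ empty or in
\[
	G_\tau=\KK^0(S_1)*\dots*\KK^0(S_v).
\]
So we have a layering of $(\KK(S),\KK^0(S))$.
By induction and \eqref{eq genus},
\[
	\ell(G_\tau)+|\tau|\geq\sum_i g(S_i)+|\tau| = g(S)+v-1\geq g(S)+1,
\]
and Lemma~\ref{lemma layering}(1) applies.
\end{proof}

The hypothesis holds for $\KK=\CC$ by Theorem~\ref{thm harer}, because $-\chi(S)\geq g(S)$ for every surface.

\begin{lemma}\label{lemma retract}
If $S$ has no odd punctures, then $\OO(S)$ is a retract of $\CC^0(S)$.
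\end{lemma}
\begin{proof}
Label a simplex $\sigma$ of $X=\CC^0(S)$ outside $\OO(S)$ by $\tau=\sigma^{\ev}$, with height $|\tau|$.
This is a layering with $G_\tau=\OO(S\setminus\tau)$.
We check the hypothesis of Lemma~\ref{lemma layering}(2).

Write $\tau=\{c_1,\dots,c_k\}$.
Since $S\setminus\tau$ is connected, there are pairwise disjoint curves $d_1,\dots,d_k$ such that $d_i$ crosses $c_i$ once and misses the other $c_j$.
As $q$ is quadratic and $c_i$ is even, we have $q(d_i+c_i)=q(d_i)+1$.
After twisting $d_i$ along $c_i$ if necessary, we may assume that every $d_i$ is odd.

The join $\{c_1,d_1\}*\dots*\{c_k,d_k\}$ is a $(k-1)$-sphere in $X$.
Removing the open simplex $\tau$ leaves a disk $B$ with boundary $\partial\tau$.
Each simplex of $B$ has fewer than $k$ even curves.
Let $G'\subseteq G_\tau$ be the full subcomplex on the curves which miss all of the $d_i$.
Then $B*G'$ is a contractible subcomplex of $X_{<\tau}$ containing $\partial\tau*G'$.
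It therefore suffices to show that $G'\to G_\tau$ is a homotopy equivalence.

All punctures of $S\setminus\tau$ are even.
If $k=g$, then $S\setminus\tau$ has genus zero, and both complexes are empty.
If $k<g$, then $d_i$ is an arc in $S\setminus\tau$ joining the two punctures which come from $c_i$.
Fill in one puncture from each of these pairs to obtain a surface $S'$.
By Lemma~\ref{lemma puncture}(2), the forgetful map $G_\tau\to\OO(S')$ is a homotopy equivalence.
Its restriction to $G'$ is an isomorphism, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm closed}]
Lemma~\ref{lemma coconnected} gives $\ell(\CC^0(S))\geq g$, and so $\ell(\OO(S))\geq g$ by Lemma~\ref{lemma retract}.

Let $\mathcal T$ be the poset of nonzero isotropic subspaces of $H_1(\overline S;\QQ)$.
Its order complex has dimension $g-1$.
A separating curve in $S$ is homologous to a sum of even punctures, so every odd curve is nonseparating.
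Sending an odd multicurve to the span of its curves is therefore a poset map from the simplices of $\OO(S)$ to $\mathcal T$.

Choose $g$ disjoint one-holed tori in $S$.
A quadratic parity on a one-holed torus is nonzero, so the $i$th torus contains an odd curve $a_i$.
It also contains a curve $a_i'$ whose class is congruent to that of $a_i$ modulo $2$ and which has intersection number $2$ with $a_i$.
The join $\{a_1,a_1'\}*\dots*\{a_g,a_g'\}$ is a $(g-1)$-sphere in $\OO(S)$.
The $2g$ classes $[a_i],[a_i']$ are linearly independent, so the barycentric subdivision of this sphere embeds in the order complex of $\mathcal T$.
An embedded sphere of top dimension is nonzero in homology.
Hence the original sphere is nonzero in $\widetilde H_{g-1}(\OO(S);\ZZ)$.
\end{proof}

\begin{corollary}\label{cor cut}
For every spin surface $S$ of genus $g$, the complex $\OO^0(S)$ is Cohen--Macaulay of dimension $g-1$.
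\end{corollary}
\begin{proof}
We have $\ell(\OO(S))\geq g$ for every spin surface.
This is trivial if $g=0$, and is Theorem~\ref{thm closed} if $g\geq1$ and $b=0$.
In the remaining case it follows from Proposition~\ref{prop connectivity}, since $N(S)\geq2g-1\geq g$.
Thus $\ell(\OO^0(S))\geq g$ by Lemma~\ref{lemma coconnected}.
The link of a simplex $\sigma$ is $\OO^0(S\setminus\sigma)$, and $S\setminus\sigma$ has genus $g-|\sigma|$.
The same bound applies to this link, and shows that it is nonempty when $|\sigma|<g$.
\end{proof}

\section{The Eulerian locus in tropical moduli space}\label{section eulerian}

Let $S$ have genus $g$ and $b$ punctures, where $b>0$ is even, and put $N=2g-2+\frac b2$.
The dual graph of a multicurve has a vertex for each piece, weighted by its genus, an edge for each curve, and a leg for each puncture.
Taking dual graphs identifies $\CC(S)/\PMod(S)$ with $\Delta_{g,b}$; see \cite{CGP,CGP2}.
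The subspace $\Delta_{g,b}^{\ev}$ is the image of the multicurves all of whose pieces have an even number of punctures.

\begin{theorem}\label{thm eulerian}
The reduced rational homology of $\Delta^{\ev}_{g,b}$ vanishes outside degree $N-1$.
\end{theorem}

For a multicurve $\sigma$, possibly empty, let $E_\sigma$ be the set of linear parities which are odd on every puncture of $S$ and every curve of $\sigma$.
This set is nonempty exactly when each piece of $\sigma$ has an even number of punctures.
Indeed, in that case we can choose such a parity on each piece and glue by the Mayer--Vietoris sequence.
Fix $q\in E_\varnothing$, let $\Gamma\subseteq\PMod(S)$ be its stabilizer, and form $\OO(S)$ using $q$.

\begin{lemma}\label{lemma quotient}
The natural map $\OO(S)/\Gamma\to\Delta^{\ev}_{g,b}$ is an isomorphism.
\end{lemma}
\begin{proof}
We claim that, when $E_\sigma$ is nonempty, the group generated by twists about curves of $\sigma$ and curves disjoint from $\sigma$ acts transitively on it.

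The twist about a curve $c$ sends a linear parity $q'$ to $q'+q'(c)\,(c\cdot{-})$.
Two elements of $E_\sigma$ differ by $w\cdot{-}$ for a class $w\in H_1(\overline S;\FF)$ orthogonal to $\sigma$.
Such a class is a sum of classes of simple closed curves $\gamma$ lying in pieces of $\sigma$.
So it is enough to move an arbitrary $q'\in E_\sigma$ to $q'+\gamma\cdot{-}$.
If $q'(\gamma)=1$, we twist about $\gamma$.
Otherwise, let $\gamma'$ be a band sum of $\gamma$ with a loop around a puncture $y$ of its piece.
Then $q'(\gamma')=1$, and we twist about $\gamma'$.
If $y$ is a puncture of $S$, then $\gamma'$ and $\gamma$ agree in $H_1(\overline S;\FF)$ and we are done.
If $y$ is a side of a curve $c\in\sigma$, we twist about $c$ as well.
This proves the claim.

The case $\sigma=\varnothing$ identifies the $\Gamma$-orbits of ordered odd multicurves with the $\PMod(S)$-orbits of pairs $(\sigma,q')$, where $\sigma$ is an ordered multicurve and $q'\in E_\sigma$.
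The general case identifies these with the $\PMod(S)$-orbits of ordered multicurves having $E_\sigma\neq\varnothing$.
These identifications commute with faces and with reordering.
\end{proof}

A quotient of a highly connected complex need not be highly connected.
To get around this we use weights, as in \cite{CGP}.

\begin{proof}[Proof of Theorem~\ref{thm eulerian}]
By Lemma~\ref{lemma quotient} and Theorem~\ref{thm CM}, the space has dimension $N-1$.
It suffices to show that $\widetilde H^{k-1}(\OO(S)/\Gamma;\QQ)=0$ for $k<N$.

Consider the stack of twisted stable $\ZZ/2$-covers of $b$-pointed curves of genus $g$, branched at all of the marked points.
It is a smooth Deligne--Mumford stack, and its locus of singular curves is a normal crossings divisor whose local branches correspond to the nodes \cite{ACV}.
Since $\PMod(S)$ is transitive on $E_\varnothing$, the coarse space of the complement of this divisor is the quotient of Teichm\"uller space by $\Gamma$.
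Let $M$ be the open substack on which the cover is branched at every node, meaning that every vanishing cycle is odd.
Let $D\subset M$ be the divisor of singular curves.

We first show that
\begin{equation}\label{eq pair vanishing}
	H^k(M,D;\QQ)=0\qquad\text{for }k<N,
\end{equation}
following the argument in \cite[\S1]{Loo}.
Harvey's bordification of Teichm\"uller space \cite{Hav} is a contractible manifold with corners on which $\Gamma$ acts properly.
It has a wall for each curve.
A set of walls has nonempty intersection exactly when the curves form a multicurve, and the intersection is then contractible.
Let $T$ be obtained by deleting the walls of the even curves.
Then $T$ is contractible, and $\partial T\simeq\OO(S)$ by the nerve lemma.
Theorem~\ref{thm CM} gives $H^k(T,\partial T;\QQ)=0$ for $k<N$.
As the action is proper, the same vanishing holds for $(T/\Gamma,\partial T/\Gamma)$.
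Collapsing the twist parameters of the pinched curves gives a proper surjection from $T/\Gamma$ to the coarse space of $M$.
It is a homeomorphism over the complement of $D$, and the preimage of $D$ is $\partial T/\Gamma$.
It therefore induces an isomorphism on relative cohomology, which proves \eqref{eq pair vanishing}.

Let $D^{[p]}$ be the smooth stack of points of $M$ together with an ordered $p$-tuple of distinct local branches of $D$, so that $D^{[0]}=M$.
The normal crossings resolution gives a spectral sequence of mixed Hodge structures \cite{Del}
\[
	E_1^{p,s}=H^s(D^{[p]};\QQ)^{\mathrm{sgn}}\;\Longrightarrow\;H^{p+s}(M,D;\QQ),
\]
where the superscript denotes the sign-isotypic part for the symmetric group on $p$ letters.
Because $D^{[p]}$ is smooth, $H^s(D^{[p]};\QQ)$ has weights at least $s$, and $H^0$ has weight zero.
Taking the weight zero graded piece is exact, and it leaves only the row $s=0$.
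The components of $D^{[p]}$ correspond to the $\Gamma$-orbits of ordered odd multicurves with $p$ curves.
So this row is the augmented rational cochain complex of $\OO(S)/\Gamma$, shifted by one.
We conclude that
\[
	\mathrm{Gr}^W_0H^k(M,D;\QQ)\cong\widetilde H^{k-1}(\OO(S)/\Gamma;\QQ),
\]
and the theorem follows from \eqref{eq pair vanishing}.
\end{proof}

\end{document}
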